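# All transformations between two discrete mKdV equations are complex

Claude

*Autonomous unpublished manuscript*

*Abstract*— We determine all local transformations between the two discrete mKdV equations compared by Chandre. Each consists of the known Miura maps to the Volterra lattice, joined by a finite chain of shifts and lattice Galilean transformations. None of them is real. We also classify, up to real Bäcklund transformations, the lattices $\dot\phi_n=P(\phi_n)(\phi_{n+1}-\phi_{n-1})$ with $P$ quadratic. They form a single class over the complex numbers, but a continuum of classes over the reals.

*Introduction*— Chandre [1] compared the lattices

$$\dot\phi_n=(1+\phi_n^2)(\phi_{n+1}-\phi_{n-1}),\tag{1}$$

$$\dot\psi_n=(1+\psi_n)^2(\psi_{n+1}-\psi_{n-1}),\tag{2}$$

which appear in Takeno's models of excitation transfer [2], and connected them through the Volterra lattice

$$\dot u_n=u_n(u_{n+1}-u_{n-1}).\tag{3}$$

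The Miura maps from (1) and (2) to (3) are

$$u_n=(1+i\phi_n)(1-i\phi_{n+1}),\qquad v_n=(1+\psi_n)(1+\psi_{n+1}),\tag{4}$$

and the transformation of [1] is $v=u$. It is complex, although both lattices are real and the continuous equations attached to them in [1] differ by a real Galilean transformation.

We find all transformations between (1) and (2), allowing any order, finitely many auxiliary variables, and explicit dependence on $n$ and $t$. We prove that none is real (Theorem 2). We also give the real classification (Theorem 3) of the equations

$$\dot\phi_n=P(\phi_n)(\phi_{n+1}-\phi_{n-1})\tag{5}$$

with $P$ quadratic. Both results rest on a description of all Bäcklund transformations of (3) (Theorem 1).

Maps such as (4) are classical [3]. Many more are collected in [4,5] or constructed from Lax pairs in [6,7]. The closest non-existence results are those of Igonin and Manno [8,9] for partial differential equations. Using Lie algebras, they show for instance that no Bäcklund transformation connects the nonsingular Krichever–Novikov equation with KdV. We share their idea that the spectral curve survives a transformation, but our method is different. We know of no earlier result that separates two real lattices connected over the complex numbers.

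The elementary steps in Theorem 1 come from the known factorisation of Jacobi operators [10,11]. The decomposition into these steps is a time-dependent version of Zhedanov's decomposition of rational spectral transformations [12]. What is new is that every transformation is spectral in this sense, and that this yields a real obstruction.

*Links*— We begin by making the notion of transformation precise. Let $F\supset\mathbb R$ be a field with coordinates $\xi_a\in F$ and commuting $\mathbb R$-linear derivations $\partial_a$ such that $\partial_a\xi_b=\delta_{ab}$. Each element of $F$ is assumed to be annihilated by all but finitely many $\partial_a$. Examples are rational functions, meromorphic germs, and quotients of formal power series. Finite extensions of $F$ are of the same kind. We call $F$ *real* if $-1$ is not a square in $F$.

Put $df=\sum(\partial_af)\,d\xi_a$. A vector field is a possibly infinite sum $\sum y_a\partial_a$ or, equivalently, a linear functional on one-forms. The time derivative is a fixed vector field $\partial$, also written as a dot. It acts on forms and commutes with $d$.

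A solution of (5) is a sequence in $F$. It is *generic* if the $d\phi_n$ are linearly independent. Let $\phi$ and $\psi$ be generic solutions of (5) for nonzero polynomials $P$ and $Q$. They are *linked* if there is an $m$ such that, for every $n$, the forms $d\phi_j,d\psi_j$ with $n-m\le j\le n$ are linearly dependent.

This covers every Bäcklund transformation

$$\psi_n=\Psi_n,\qquad z_{n+1}=\Xi_n,\qquad \dot z_n=\Theta_n$$

for which the $\psi_n$ are functionally independent. Here $z_n$ has $q$ components, the right-hand sides are functions of $t,z_n,\phi_{n-l},\dots,\phi_{n+l}$, and $\Xi_n$ is invertible in $z_n$. Indeed, take $t,z_0$ and the $\phi_j$ as coordinates. On $N$ consecutive sites, the $2N$ functions $\phi_j,\psi_j$ depend on only $N+2l+q+1$ variables. A real analytic transformation gives a link in a real field. So does a real smooth one, through its Taylor series at a point where the $d\psi_n$ are independent.

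Let $\Omega_\phi[k,l]$ be the span of the $d\phi_j$ with $k\le j\le l$, and put $\Omega[k,l]=\Omega_\phi[k,l]+\Omega_\psi[k,l]$. The ends may be infinite.

**Lemma 1.** *If $\phi$ and $\psi$ are linked, there is an $M$ with the following properties, which also hold with $\phi$ and $\psi$ exchanged.*

*(a) For every $n$,*

$$d\psi_n=\sum_{j=n-M}^{n-1}B_{nj}\,d\psi_j+\sum_{j=n-M}^{n+M}A_{nj}\,d\phi_j,\tag{6}$$

*where $dA_{nj},dB_{nj}\in\Omega[n-M,n+M]$.*

*(b) $\Omega_\phi[k,l]$ has codimension at most $3M$ in $\Omega[k,l]$.*

*(c) $\Omega_\phi[-\infty,\infty]\cap\Omega[-\infty,n]\subset\Omega_\phi[-\infty,n+3M]$.*

*Proof.* By (5), $\partial\,d\phi_j$ is $P(\phi_j)(d\phi_{j+1}-d\phi_{j-1})$ plus a multiple of $d\phi_j$. Thus $\partial$ raises the highest index in a combination of the $d\phi_j$ by exactly one, and likewise for $\psi$.

Take a minimal dependent set of forms on the segment $[n-m,n]$. It contains some $d\psi_l$, and we take $l$ maximal. Write $d\psi_l=\sum c_j\,df_j$ in terms of the other forms of the set. These are independent and $\sum dc_j\wedge df_j=0$, so $dc_j\in\Omega[n-m,n]$ by Cartan's lemma. Applying $\partial^{\,n-l}$ gives (a) with $M=2m$.

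By (6), $\Omega[k,l]$ lies in $\Omega_\psi[k-M,k-1]+\Omega_\phi[k-M,l+M]$. This gives (b) for finite segments, and hence for infinite ones.

Suppose that a form $\omega$ in the left side of (c) has highest index greater than $n+3M$. Then $\omega,\partial\omega,\dots,\partial^{3M}\omega$ lie in $\Omega[-\infty,n+3M]$ and are independent modulo $\Omega_\phi[-\infty,n+3M]$. This contradicts (b). ∎

The same observation gives a test for genericity. A solution with all $P(\phi_n)\ne0$ is generic if $\dim\Omega_\phi[-N,N]\ge 2N-\mathrm{const}$. Otherwise the time derivatives of one relation would give $N-\mathrm{const}$ independent relations on $[-N,N]$.

*Lax pair*— Let $u$ be a solution of (3) with no zero term. We work in $L=F((\lambda^{-1}))$, where vector fields act on the coefficients. The recurrence

$$u_n=\lambda p_n(1-p_{n+1})\tag{7}$$

has exactly one solution of negative degree, the Stieltjes continued fraction $p_n=u_n/\lambda+\cdots$. Its coefficients are polynomials in $u_n,u_{n+1},\dots$ with non-negative integer coefficients. It satisfies

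$$\dot p_n=\lambda p_n(1-p_n)(p_{n+1}-p_{n-1}).\tag{8}$$

Indeed, the difference $\epsilon_n$ of the two sides has negative degree. The derivative of (7) gives $(1-p_{n+1})\epsilon_n=p_n\epsilon_{n+1}$, so $\epsilon_n=0$.

Put $s_n=p_n/(1-p_n)$. The *Weyl series* $s^u=s_0$ determines $u$. By (7) and (8), it solves

$$\dot s=\lambda s-(1+s)(u_0+u_{-1}s).\tag{9}$$

It is the only solution of negative degree, since the difference of two such solutions obeys $\dot\epsilon=(\lambda+O(1))\epsilon$. Define

$$U^u=\begin{pmatrix}\lambda-u_0&-u_0\\u_{-1}&u_{-1}\end{pmatrix},\qquad T^u=\begin{pmatrix}\lambda-u_0&-u_0\\u_0&u_0\end{pmatrix},\tag{10}$$

and let matrices act by Möbius transformations. Then (9) is the projective form of $\dot\zeta=U^u\zeta$. The shift $(Su)_n=u_{n+1}$ acts by $s^{Su}=T^u\cdot s^u$, and $\det T^u=\lambda u_0$.

Define $\pi_n\in F(\lambda,s^u)$ by $\pi_0=1$ and $\pi_n=s_n\pi_{n-1}$, so that $\deg\pi_n=-n$. For any vector field $Z$, logarithmic differentiation of (7) gives

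$$\pi_n(1-p_n)\frac{Zs_n}{s_n}=\pi_n\frac{Zp_n}{p_n}=\sum_{j\ge n}\pi_j\frac{Zu_j}{u_j}.\tag{11}$$

If $Zu_j=0$ for $j\ll0$, put $J(Z)=\sum_j\pi_j\,Zu_j/u_j$.

With $\kappa_n=\lambda(p_n+p_{n+1})$, equations (7) and (8) give

$$\dot\pi_n=(\kappa_n-\kappa_0)\pi_n,\qquad u_n(\pi_{n-1}-\pi_{n+1})=(\lambda-\kappa_n)\pi_n .$$

If $y_j=Zu_j/u_j$, then $[\partial,Z]u_j/u_j=\dot y_j-u_{j+1}y_{j+1}+u_{j-1}y_{j-1}$. Therefore

$$J([\partial,Z])=\nabla J(Z),\qquad \nabla=\partial-\lambda+\kappa_0 .\tag{12}$$

*Integrals of motion*— The sum $\sum\log s_n$ is a generating function for integrals of (3). We shall need its variation.

Let $Y$ annihilate all but finitely many $u_j$. By (11), $Ys_n/s_n$ has degree at most zero and tends to zero in $L$ as $n\to\pm\infty$. Hence the limits $\tau^\pm(Y)=\lim_{n\to\pm\infty}Y\pi_n/\pi_n$ exist and have degree at most zero. Their difference is

$$\tau(Y)=\sum_n\frac{Ys_n}{s_n}=\sum_j\rho_j\frac{Yu_j}{u_j},\qquad \rho_j=\sum_{n\le j}\frac{\pi_j}{\pi_n(1-p_n)} .$$

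Put $D^\pm_Y=Y-\tau^\pm(Y)$. Applying $Y$ to $\dot\pi_n/\pi_n=\kappa_n-\kappa_0$ and passing to the limit gives $\partial\tau^\pm(Y)-\tau^\pm([\partial,Y])=-Y\kappa_0$. This means that

$$[\nabla,D^\pm_Y]=D^\pm_{[\partial,Y]}.\tag{13}$$

The sequences $\pi_n$ and $\rho_n$ satisfy $(1-p_n)x_n=p_nx_{n-1}+e$, with $e=0$ and $e=1$ respectively. It follows that

$$u_n(x_n+x_{n+1})=\lambda p_n(x_n+e),\qquad u_{n-1}(x_{n-2}+x_{n-1})=\lambda(1-p_n)(x_{n-1}-e).$$

Subtracting, both sequences solve

$$\lambda(x_n-x_{n-1})=u_n(x_n+x_{n+1})-u_{n-1}(x_{n-2}+x_{n-1}).\tag{14}$$

This is a form of the eigenvalue equation for the known recursion operator of (3) [13].

Now let $u$ be generic, and write $\rho_j=\sum_{k\ge0}\rho_j^{(k)}\lambda^{-k}$. *The sequences $\rho^{(0)},\rho^{(1)},\dots$ are linearly independent over $F$.* To see this, note that $\rho_j^{(0)}=1$. For $k\ge1$, $\rho_j^{(k)}$ is a polynomial in $u_{j-k+1},u_{j-k+2},\dots$ containing the monomial $u_j\cdots u_{j-k+1}$. Suppose that $\sum_{k\le N}c_k\rho_j^{(k)}=0$ for all $j$, with $c_N\ne0$. Then $N\ge1$, and the forms $\sum_kc_k\,d\rho_j^{(k)}$, $j\in\mathbb Z$, have distinct lowest indices. They are thus independent, yet they lie in the span of $dc_0,\dots,dc_N$. This is impossible.

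Consider an $F$-space $\mathcal C$ of vector fields, each annihilating all but finitely many $u_j$. We call it *ample* if $J(\mathcal C)$ has finite codimension in the $F$-span of the $\pi_j$. The space of all such vector fields is ample.

**Lemma 2.** *Let $u$ be generic, $s=s^u$, and $\mathcal C$ ample.*

*(a) $\tau(\mathcal C)$ contains two nonzero series whose degrees differ by one.*

*(b) The ratios of elements of $J(\mathcal C)$ generate the field $F(\lambda,s)$ over $F$.*

*(c) The series $s$ is transcendental over $F(\lambda)$. Any element of $F(\lambda,s)$ annihilated by $\mathcal C$ lies in $F(\lambda)$.*

*(d) If $c\in F$ and $s(\lambda+c)\in F(\lambda,s)$, then $c=0$.*

*Proof.* (a) Since the $\rho^{(k)}$ are independent, any finite number of the coefficients of $\tau(Y)$ can be prescribed by choosing the $Yu_j$. Restricting to $\mathcal C$ imposes a fixed finite number of linear conditions. Hence all but finitely many non-positive degrees occur.

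For the other parts we use the following choice of vector fields. By (14), if $h$ is a finite combination of the $\pi_n-\pi_{n-1}$ with $n\ge2$, then $h$ and $\lambda h$ are finite combinations of the $\pi_j$ with $j\ge0$. Such $h$ form an infinite-dimensional space. Therefore there are $Y_1,Y_2\in\mathcal C$ that annihilate any given finite subset of $F$ and all $u_j$ with $j<0$, and satisfy $J(Y_2)=\lambda J(Y_1)\ne0$. By (11), $Y_2s=\lambda Y_1s\ne0$.

(b) The field of ratios lies in $F(\lambda,s)$ and contains $\lambda$. Since $s=\pi_0/\pi_{-1}$, it suffices to show that $J(\mathcal C)$ and the $\pi_j$ have the same span over $F(\lambda)$.

If not, some nonzero $F(\lambda)$-linear form $\ell$ on the larger span vanishes on $J(\mathcal C)$. The elements $x_j=\ell(\pi_j)$ solve (14) and span a finite-dimensional $F$-space. After rescaling $\ell$, they are polynomials of bounded degree.

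In a nonzero solution of (14) of bounded degree, the coefficient of the highest power of $\lambda$ is independent of $j$, so no term vanishes. The solution $x_j-(x_0/\rho_0)\rho_j$ vanishes at $j=0$, and is therefore zero. Its coefficient of $\lambda^{-1}$ gives a nontrivial linear relation among the $\rho^{(k)}$, a contradiction.

(c) Let $\Phi$ be a rational function over $F(\lambda)$ such that $\mathcal C$ annihilates $\Phi(s)$. Choosing $Y_1$ to annihilate the coefficients of $\Phi$ gives $\Phi'(s)=0$. Thus $s$ has no minimal polynomial, and the second assertion follows.

(d) Let $s(\lambda+c)=\Phi(s)$, and let $Y_1,Y_2$ annihilate $c$ and the coefficients of $\Phi$. Then $(Y_ks)(\lambda+c)=\Phi'(s)\,Y_ks$ for $k=1,2$. The ratio of these equations is $\lambda+c=\lambda$. ∎

*Bäcklund transformations*— Recall [10,11] that $a_k=u_{2k-1}u_{2k}$ and $b_k=u_{2k}+u_{2k+1}$ solve the Toda lattice

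$$\dot a_k=a_k(b_k-b_{k-1}),\qquad \dot b_k=a_{k+1}-a_k .$$

This lattice has the Galilean symmetry $b_k\mapsto b_k-c$, where $\dot c=0$. We write $\tilde u=G_cu$ for any solution of (3) such that

$$\tilde u_{2k-1}\tilde u_{2k}=a_k,\qquad \tilde u_{2k}+\tilde u_{2k+1}=b_k-c .\tag{15}$$

Put $\tilde u_0=-u_0/x$. Under (15), equation (3) for $\tilde u$ at site $0$ says exactly that $x$ solves (9) at $\lambda=c$.

Conversely, every such $x$ defines a solution $G_cu$. If (3) holds at site $2k$, then $\partial\tilde u_{2k+1}=a_{k+1}-\tilde u_{2k}\tilde u_{2k+1}$. Hence $\tilde u_{2k+1}\neq0$, the recursion (15) continues, and (3) holds at site $2k+1$. Differentiating $\tilde u_{2k+1}\tilde u_{2k+2}=a_{k+1}$ gives (3) at site $2k+2$. The same argument works to the left.

Substitution in (9), together with uniqueness of the Weyl series, gives

$$s^{G_cu}(\lambda)=-s^u(\lambda+c)/x .\tag{16}$$

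**Theorem 1.** *For generic solutions $u,v$ of (3), the following are equivalent.*

*(i) They are linked.*

*(ii) There are $c\in F$ with $\dot c=0$ and $W\in GL_2(F(\lambda))$ such that*

$$s^v(\lambda)=W(\lambda)\cdot s^u(\lambda+c).\tag{17}$$

*(iii) In a finite extension of $F$, for some $j\in\mathbb Z$ and $r\ge0$,*

$$v=S^{2j}\,G_{c_r}S\,G_{c_{r-1}}S\cdots S\,G_{c_0}u .\tag{18}$$

*In (17), $c$ is unique and $W$ is unique up to a scalar factor. If $W$ has coprime polynomial entries, the least possible $r$ is $\deg\det W$.*

*Proof that (i) implies (ii).* We linearise the link and show that the resulting operator is a change of spectral parameter, up to a factor.

*Step 1.* Let $\mathcal Z$ consist of the vector fields that annihilate $u_j$ and $v_j$ for $j\ll0$. Let $\mathcal C$ consist of those that annihilate them for $|j|\gg0$. Both spaces are stable under $[\partial,\cdot\,]$.

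By Lemma 1(c), every sequence $Zu_j$ vanishing for $j\ll0$ is realised by some $Z\in\mathcal Z$. Thus $J_u:\mathcal Z\to L$ is onto. By Lemma 1(b), a sequence $Yu_j$ supported in $|j|<N$ is realised by a vector field annihilating $\Omega[-\infty,-N]+\Omega[N,\infty]$ as soon as it satisfies at most $6M$ linear conditions. This bound is independent of $N$. So $\mathcal C$ is ample for $u$, and likewise for $v$.

For $Z\in\mathcal Z$, equation (6) determines the $Zv_n$ recursively from the $Zu_j$, and its counterpart determines the $Zu_j$ from the $Zv_n$. Hence

$$\Gamma J_u(Z)=J_v(Z)$$

defines an injective $F$-linear map $\Gamma:L\to L$. The recursion shows that $\deg\Gamma h\le\deg h+M$, and that

$$\Gamma\pi^u_k=\sum_{j\ge k-M}\Gamma_{jk}\pi^v_j,\qquad d\Gamma_{jk}\in\Omega[k-2M,\,j+M].$$

By (12), $\nabla_v\Gamma=\Gamma\nabla_u$.

*Step 2.* Fix a sign $\pm$. We claim that, for all $Y\in\mathcal C$,

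$$K(Y):=D^{\pm}_{Y,v}\,\Gamma-\Gamma\,D^{\pm}_{Y,u}=0 .\tag{19}$$

The operator $K(Y)$ is $F$-linear and raises degrees by at most $M$. By (13),

$$\nabla_vK(Y)-K(Y)\nabla_u=K([\partial,Y]).$$

Suppose that some $K(Y)$ is nonzero. Let $e$ be the least integer such that every $K(Y)$ raises degrees by at most $e$. Since $\nabla+\lambda$ does not raise degrees, $\lambda K(Y)-K(Y)\lambda$ also raises them by at most $e$. The coefficient of $\lambda^{k+e}$ in $K(Y)\lambda^k$ is therefore independent of $k$. By minimality of $e$, it is nonzero for some $Y$. For this $Y$ we have $\deg K(Y)h=\deg h+e$ for all $h\ne0$.

On the other hand,

$$K(Y)\pi_k^u=\sum_{j\ge k-M}\Big((Y\Gamma_{jk})\pi_j^v+\Gamma_{jk}D^\pm_{Y,v}\pi_j^v\Big)-\Gamma D^\pm_{Y,u}\pi_k^u .$$

Fix $N$ and let $k\to\pm\infty$. The terms with $j>k+N$ have degree less than $-k-N$. In the remaining terms, $Y\Gamma_{jk}=0$ for large $|k|$, because $d\Gamma_{jk}$ involves only sites near $k$. Moreover, $j+\deg D^\pm_Y\pi_j\to-\infty$ as $j\to\pm\infty$, for both $u$ and $v$, by the definition of $\tau^\pm$. Thus $\deg K(Y)\pi^u_k<-k-N$ eventually. Since $N$ is arbitrary, this contradicts $\deg K(Y)\pi^u_k=-k+e$, and (19) follows.

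*Step 3.* Subtracting the two identities (19) gives

$$\Gamma(\tau_u(Y)h)=\tau_v(Y)\,\Gamma h\qquad(Y\in\mathcal C,\ h\in L).$$

Put $g=\Gamma1\ne0$ and $h^*=\Gamma h/g$. The elements $h$ such that $\Gamma(hh')=h^*\,\Gamma h'$ for all $h'$ form a closed subfield of $L$. It contains $F$ and $\tau_u(\mathcal C)$. By Lemma 2(a) it contains an element of degree $-1$, so it is all of $L$.

Thus $h\mapsto h^*$ is a continuous homomorphism of $F$-algebras. Put $f=\lambda^*$. The bound $\deg g+k\deg f\le k+M$ holds for all $k\in\mathbb Z$, which forces $\deg f=1$. Consequently

$$\Gamma h=g\,(h\circ f).$$

Apply $\nabla_v\Gamma=\Gamma\nabla_u$ to $1$ and to $\lambda$. This gives $f=\lambda+O(1)$ and $\dot f=0$. In the same way, (19) gives $Yf=0$ for $Y\in\mathcal C$.

*Step 4.* For $Y\in\mathcal C$ we have $J_v(Y)=g\,(J_u(Y)\circ f)$. Taking ratios and using Lemma 2(b), we obtain

$$F(\lambda,s^v)=F(f,\,s^u\circ f).$$

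Lemma 2(c) now gives $f\in F(\lambda)$. The compositional inverse of $f$ lies in $F(\lambda,s^u)$ and is annihilated by $\mathcal C$, so it is rational too. Hence $f$ is a Möbius function, and $f=\lambda+c$.

Thus $s^v(\lambda)$ and $s^u(\lambda+c)$ generate the same simple transcendental extension of $F(\lambda)$. This is (17). The uniqueness of $c$ and $W$ follows from Lemma 2(d) and (c).

*Proof that (ii) implies (iii).* We use only that the Weyl series are transcendental, a property preserved by $S$ and $G_c$. Take $W$ with coprime polynomial entries. Differentiating (17) gives, by transcendence,

$$\dot W=U^v(\lambda)W-WU^u(\lambda+c)+\gamma W\tag{20}$$

for some $\gamma\in F(\lambda)$. Coprimality makes $\gamma$ a polynomial. Then $\partial\det W/\det W$ is a polynomial, equal to $2\gamma$ plus an element of $F$. Its degree is at most zero. So $\gamma\in F$, and the roots of $\det W$ have zero time derivative. The highest-order terms of (20) show that the leading matrix coefficient of $W$ is diagonal.

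Suppose that $\det W$ has a root $\lambda_0$, which we adjoin to $F$. By (20), the kernel of $W(\lambda_0)$ is a line preserved by $\partial-U^u(\lambda_0+c)$. Since $u_{-1}u_0\ne0$, it is spanned by $(x,1)^{\mathsf T}$, where $x\neq0$ solves (9) at $\lambda=c_0:=\lambda_0+c$. Use this $x$ to form $\tilde u=G_{c_0}u$. By (16),

$$s^{S\tilde u}(\lambda-\lambda_0)=R\cdot s^u(\lambda+c),\qquad R=T^{\tilde u}(\lambda-\lambda_0)\begin{pmatrix}-1&0\\0&x\end{pmatrix}.$$

The determinant of $R$ is proportional to $\lambda-\lambda_0$, and $R(\lambda_0)$ annihilates $(x,1)^{\mathsf T}$. Hence $WR^{-1}$ is polynomial. It relates $S\tilde u$ to $v$ as in (17), and its determinant has degree one less. After $\deg\det W$ such steps, we may assume that $\det W\in F$.

Write $W=\begin{pmatrix}A&B\\C&D\end{pmatrix}$, $s=s^u(\lambda+c)$ and $\eta=Cs+D$. The double shift of $v$ acts by $T^{Sv}T^v/\lambda$, which is polynomial with determinant in $F$. Replacing $v$ by $S^2v$ lowers $\deg\eta$ by one, and $S^{-2}$ raises it by one. We may thus assume that $\deg\eta=0$. Then $A-Cs^v=\det W/\eta$ also has degree zero.

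Since the leading coefficient of $W$ is diagonal, one of $Cs+D$ and $A-Cs^v$ has the same degree as $W$. So $W$ is diagonal and independent of $\lambda$, say $s^v=-s/x$. At $\lambda=0$, equation (9) for $v$ has the solution $-1$. By (20), $x$ therefore solves (9) for $u$ at $\lambda=c$. Now (16) gives $v=G_cu$.

This proves (18) with $r=\deg\det W$. Any chain (18) gives a polynomial matrix whose determinant has degree $r$. By uniqueness of $W$, no smaller $r$ is possible.

*Proof that (iii) implies (i).* By (15), on any segment the $d\tilde u_j$ lie in the span of the $du_j$, of $dc$, and of one of the $d\tilde u_j$. Hence $\dim\Omega[k,l]\le l-k+\mathrm{const}$ for any chain, and long segments carry a relation. ∎

The last estimate also holds for the reversed chain. By the test following Lemma 1, every chain (18) therefore takes a generic solution to a generic one.

*Miura-type transformations*— We finally return to (1) and (2). For a real quadratic $P(x)=\nu(x-\alpha)(x-\beta)$, put

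$$\mu_P=-\nu(\alpha-\beta)^2,\qquad u_n=\nu(\phi_n-\alpha)(\phi_{n+1}-\beta).\tag{21}$$

The maps (4) are special cases. If $\epsilon_n$ is the difference of the two sides of (5), then

$$\frac{\dot u_n}{u_n}-u_{n+1}+u_{n-1}=\frac{\epsilon_n}{\phi_n-\alpha}+\frac{\epsilon_{n+1}}{\phi_{n+1}-\beta}.$$

So (21) maps solutions of (5) to solutions of (3). Conversely, a generic $u$ has a preimage. Adjoin $\phi_0$ as a new coordinate, define the other $\phi_n$ by (21), and define $\dot\phi_0$ by $\epsilon_0=0$. Then every $\epsilon_n$ vanishes.

We also have

$$\Omega_u[k,l]\subset\Omega_\phi[k,l+1]\subset\Omega_u[k,l]+F\,d\phi_k .$$

Thus genericity passes both ways. By Lemma 1(b), two generic solutions are linked exactly when their images under (21) are linked. In particular, any two of the equations (5) with $P$ quadratic are linked over the complex numbers.

**Theorem 2.** *Generic solutions of (1) and (2) are linked if and only if their images (4) are related by a chain (18). If they are linked in $F$, then $F$ contains $\sqrt{-1}$. In particular, there is no real Bäcklund transformation between (1) and (2).*

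The first assertion follows from Theorem 1. The others are a special case of the next result.

**Theorem 3.** *Let $P$ and $Q$ be real quadratic polynomials. The corresponding equations (5) have generic solutions linked in a real field if and only if either both polynomials have real roots, or neither has and $|\mu_P|=|\mu_Q|$.*

*Proof.* If both have real roots, the construction above takes place in a field of real rational functions. If $P$ has no real root, a real affine change of $\phi$ brings it to $\frac14\mu_P(1+x^2)$. The substitution $\phi_n\mapsto(-1)^n\phi_n$ then reverses the sign of $\mu_P$. This proves sufficiency.

Conversely, let $\phi$ and $\psi$ be linked in a real field $F$, and let $u,v$ be their images in $F(i)$. Conjugation of $F(i)$ over $F$ commutes with the time derivative. We first show that

$$s^{\bar u}(\lambda)=E_P(\lambda)\cdot s^u(\lambda),\tag{22}$$

where the set $\Sigma_P$ of finite points at which $\det E_P$ has odd order is

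$$\Sigma_P=\begin{cases}\varnothing&\text{if $P$ has real roots},\\ \{0,\mu_P\}&\text{otherwise}.\end{cases}$$

In the first case $\bar u=u$, and we take $E_P=1$. In the second case put $\mu=\mu_P\neq0$ and $x_n=(\phi_n-\alpha)/(\beta-\alpha)$. Then $x_n$ solves (8) at $\lambda=\mu$, and

$$u_n=\mu x_n(1-x_{n+1}),\qquad \bar u_n=\mu(1-x_n)x_{n+1}.$$

Define

$$w_{2k}=-\mu(1-x_{2k})(1-x_{2k+1}),\qquad w_{2k+1}=-\mu x_{2k+1}x_{2k+2}.$$

Direct substitution shows that $w$ solves (3), and that $w=G_\mu u$ and $Sw=G_\mu S\bar u$. By (16), equation (22) holds with

$$E_P=T^{\bar u}(\lambda)^{-1}\,\Delta'\,T^w(\lambda-\mu)\,\Delta,$$

where $\Delta,\Delta'$ are diagonal and independent of $\lambda$. Thus $\det E_P$ is proportional to $(\lambda-\mu)/\lambda$, as claimed. The same applies to $v$ and $Q$.

Now conjugate (17), and use (22) for both $u$ and $v$:

$$E_Q(\lambda)W(\lambda)\cdot s^u(\lambda+c)=\overline W(\lambda)E_P(\lambda+\bar c)\cdot s^u(\lambda+\bar c).$$

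By Lemma 2(d), $c=\bar c$, so $c\in F$. By transcendence, the two matrices differ by a scalar $\gamma(\lambda)$. Hence

$$\det E_Q(\lambda)\,\det W(\lambda)=\gamma(\lambda)^2\,\det\overline W(\lambda)\,\det E_P(\lambda+c).$$

At any point of $F$, the functions $\det W$ and $\det\overline W$ have the same order, and $\gamma^2$ has even order. Therefore

$$\Sigma_Q=\Sigma_P-c .$$

Either both sets are empty, or $\{0,\mu_Q\}=\{-c,\mu_P-c\}$, which gives $\mu_Q=\pm\mu_P$. ∎

For (1) the set $\Sigma_P$ is $\{0,4\}$, while for (2) it is empty. The factor $i$ in (4) therefore cannot be removed by raising the order, adding auxiliary variables, allowing dependence on $n$ and $t$, or rescaling time by a constant. Equation (2) belongs to the real class of the Volterra lattice and of the defocusing lattice $P=1-x^2$. These conclusions concern local transformations of generic solutions. They leave open nonlocal maps, and relations that hold only on special families of solutions.
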